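\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eT}{{\mathbf T}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\clk}{{\mathcal K}}
\newcommand{\wt}{\widetilde}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}

\title{Accelerants of canonical systems\\ with continuous potentials:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alpay, Gohberg, Kaashoek, Lerer and Sakhnovich proved that every continuous
matrix potential of a canonical system of Dirac type on a finite interval
comes from exactly one accelerant, if a jump at the origin is allowed. We give
a short, self-contained proof. The accelerant is obtained by solving two linear
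Volterra systems, and its properties follow from one change in the order of
integration. Uniqueness follows from Gronwall's inequality, and hermitian
symmetry follows from uniqueness. The argument also covers non-selfadjoint
systems.
\end{abstract}

\section{Introduction}\label{intro}

Fix $\eT>0$ and a positive integer $r$. Denote by $\clk$ the set of $r\times r$
matrix functions on $[-\eT,\eT]$ that are continuous away from the origin and
have one-sided limits there. The value at the origin itself is disregarded.
We call $k\in\clk$ \emph{regular} if the operator
\begin{equation}\label{defT}
(T_\tau f)(t)=f(t)-\int_0^\tau k(t-s)f(s)\,ds,\qquad 0\le t\le\tau,
\end{equation}
is invertible on $L^2_r(0,\tau)$ for every $\tau\in(0,\eT]$. A regular $k$ has
a resolvent kernel $\gamma_\tau$, determined by
\begin{equation}\label{res}
\gamma_\tau(t,s)-\int_0^\tau k(t-\xi)\gamma_\tau(\xi,s)\,d\xi=k(t-s),
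\qquad t,s\in[0,\tau],\quad t\ne s.
\end{equation}
An \emph{accelerant} is a regular $k\in\clk$ that is hermitian, meaning that
$k(-t)=k(t)^*$.

From the resolvent kernel of an accelerant one obtains explicit solutions of
the canonical system
\begin{equation}\label{canon}
-i\begin{bmatrix}I_r&0\\0&-I_r\end{bmatrix}\frac{d}{d\tau}u(\tau,\lambda)
=\lambda u(\tau,\lambda)
+\begin{bmatrix}0&v(\tau)\\v(\tau)^*&0\end{bmatrix}u(\tau,\lambda)
\end{equation}
whose potential is
\begin{equation}\label{pot}
v(\tau)=-i\gamma_\tau(\tau,0),\qquad 0<\tau\le\eT.
\end{equation}
This goes back to Krein \cite{Kr}; matrix accelerants with a jump are treated
in \cite{AGKLS1}. When \eqref{pot} holds, one says that $k$ \emph{generates}
$v$. Our subject is the converse result, due to Alpay, Gohberg, Kaashoek, Lerer
and Sakhnovich \cite[Theorem 1.2]{AGKLS2}.

\begin{Tm}\label{main}
Let $v$ be a continuous $r\times r$ matrix function on $[0,\eT]$. Then there is
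exactly one hermitian $k\in\clk$ such that $T_\tau$ is invertible on
$L^2_r(0,\tau)$ for all $0<\tau\le\eT$ and \eqref{pot} holds.
\end{Tm}

The proof becomes easier if symmetry is set aside until the end. For a regular
$k$, hermitian or not, we call $\tau\mapsto\gamma_\tau(\tau,0)$ and
$\tau\mapsto\gamma_\tau(0,\tau)$ the \emph{corner functions} of $k$. These two
functions can be prescribed independently.

\begin{Tm}\label{general}
Let $a_+$ and $a_-$ be continuous $r\times r$ matrix functions on $[0,\eT]$.
Then there is exactly one regular $k\in\clk$ with
\begin{equation}\label{corners}
\gamma_\tau(\tau,0)=a_+(\tau),\qquad \gamma_\tau(0,\tau)=a_-(\tau),
\qquad 0<\tau\le\eT.
\end{equation}
It is given by $k(\pm t)=k_\pm(t)$, $0<t\le\eT$, where $p_\pm$ and then $k_\pm$
are the unique continuous solutions of the linear equations
\begin{align}
p_\pm(\tau,t)&=a_\pm(t)+\int_t^\tau p_\mp(x,x-t)\,a_\pm(x)\,dx,
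&&0\le t\le\tau\le\eT,\label{eqp}\\
k_\pm(\tau)&=a_\pm(\tau)-\int_0^\tau k_\pm(s)\,p_\pm(\tau,\tau-s)\,ds,
&&0\le\tau\le\eT.\label{eqk}
\end{align}
\end{Tm}

The uniqueness in Theorem \ref{main} was obtained in \cite{AGKLS1} from the
theory of continuous resultants, and again in \cite{AGKLS2} from a formula for
the fundamental solution of \eqref{canon}. The existence proof in \cite{AGKLS2}
rests on a similarity between a semi-separable operator and the operator of
integration, together with an operator identity. For scalar Krein systems on
the half-line see Denisov \cite[Theorem 5.3]{Den}. The correspondence between
accelerants and matrix potentials in $L^p$, $1\le p<\infty$, was shown to be a
homeomorphism by Puyda \cite{Pu}, and without the symmetry assumption by
Mykytyuk and Puyda \cite{MP}. Theorem \ref{general} is the counterpart, for
continuous data, of the bijectivity proved in \cite{MP}.

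In both \cite{AGKLS2} and \cite{MP} one first builds an invertible operator as a
product of triangular factors. One must then show that it comes from a
convolution operator, and that the latter returns the given potential. We take
the opposite order. The function $k$ is defined at the outset by \eqref{eqk},
so its continuity properties and the convolution structure are automatic. A
single identity, \eqref{key} below, then gives both the invertibility and the
potential. We use no spectral parameter, factorization theorem or smooth
approximation, and we never differentiate the resolvent kernel. The tools are
Fubini's theorem, Gronwall's inequality, and the Neumann series for Volterra
equations.

The ingredients have classical sources. With
$p_+(\tau,t)=\gamma_\tau(t,0)$ and $p_-(\tau,t)=\gamma_\tau(\tau-t,\tau)$,
system \eqref{eqp} is the integrated form of the Krein--Levinson equations, a
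case of the Krein--Sobolev identities \cite{GKo,AGKLS1}; it describes the
transformation kernels of the system, which are also the starting point of
\cite{MP}. Our construction is the continuous version of running Levinson's
recursion \cite{Lev} from the reflection coefficients to the moments. That
convolution with $k$ preserves the recursion is the familiar link between the
Levinson and Schur algorithms; compare \cite{BLK}. Reading the resolvent
equations as linear equations for $k$ is an idea used in \cite{AGKLS1}. There
they are taken at $\tau=\eT$ for all $t$, which leads to the resultant
operator. We take them at an endpoint for all $\tau$, which leads to the
Volterra equation \eqref{eqk}. Finally, our invertibility argument is the easy
direction of the Gohberg--Krein factorization criterion \cite[Chapter IV]{GK}.
The contribution of this note is to combine these ideas into a short proof.
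None of the cited results is assumed.

Three sections follow. Section \ref{secuniq} proves uniqueness. Section
\ref{secconstr} proves existence and completes the proofs of both theorems.
Section \ref{secex} computes the jump at the origin and gives an example.

\section{The resolvent kernel and uniqueness}\label{secuniq}

In this section $k\in\clk$ is regular, and $\|\cdot\|$ denotes the operator
norm. For $0<\tau\le\eT$ and $t,s\in[0,\tau]$ define
$R_t:L^2_r(0,\tau)\to\BC^r$ and $C_s:\BC^r\to L^2_r(0,\tau)$ by
\[
R_tf=\int_0^\tau k(t-\xi)f(\xi)\,d\xi,\qquad (C_sy)(\xi)=k(\xi-s)y.
\]
Their dependence on $\tau$ is not shown. Equation \eqref{res} says that
$\gamma_\tau(\cdot,s)y=T_\tau^{-1}C_sy$ for $y\in\BC^r$. Substituting this into
the integral in \eqref{res} gives
\begin{equation}\label{gam}
\gamma_\tau(t,s)=k(t-s)+R_tT_\tau^{-1}C_s,\qquad t\ne s.
\end{equation}
The last term is continuous in $(t,s)\in[0,\tau]^2$, because translation is
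continuous in $L^2$. Thus \eqref{gam} is the version of the resolvent kernel
that is continuous off the diagonal, and the corner functions are unambiguous.

\begin{La}\label{basic}
Let $k\in\clk$ be regular.

\smallskip\noindent
\textup{(a)} The norms $\|T_\tau^{-1}\|$, $0<\tau\le\eT$, are bounded.

\smallskip\noindent
\textup{(b)} The function $k^\sharp(t)=k(-t)^*$ is regular, and its resolvent
kernel is $\gamma^\sharp_\tau(t,s)=\gamma_\tau(s,t)^*$.
\end{La}

\bpr (a) Let $P_\tau$ be multiplication by the indicator function of $(0,\tau)$
on $L^2_r(0,\eT)$, and put $K=I-T_\eT$. The operator
$I-P_\tau KP_\tau=T_\tau\oplus I$ is invertible for every $\tau\in[0,\eT]$; at
$\tau=0$ it is the identity. It is norm continuous in $\tau$, since $K$ has a
bounded kernel. So its inverse is norm continuous, and hence bounded, on
$[0,\eT]$.

(b) Replacing $k$ by $k^\sharp$ replaces $T_\tau$, $R_t$, $C_s$ by $T_\tau^*$,
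$C_t^*$, $R_s^*$, respectively. Now use \eqref{gam}. \epr

\begin{Pn}\label{uniq}
Two regular functions $k,\wt k\in\clk$ with the same corner functions are
equal.
\end{Pn}

\bpr A tilde marks the objects associated with $\wt k$. Put
\[
d=k-\wt k,\qquad
\delta(\tau)=\Big(\int_{-\tau}^{\tau}\|d(x)\|^2\,dx\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, for $t,s\in[0,\tau]$,
\[
\|\wt R_t-R_t\|\le\delta(\tau),\qquad
\|\wt C_s-C_s\|\le\delta(\tau),\qquad
\|\wt T_\tau-T_\tau\|\le\sqrt{\eT}\,\delta(\tau).
\]
Let $(t,s)$ be $(\tau,0)$ or $(0,\tau)$. Then
$\gamma_\tau(t,s)=\wt\gamma_\tau(t,s)$, so \eqref{gam} gives
\begin{align*}
d(t-s)&=\wt R_t\wt T_\tau^{-1}\wt C_s-R_tT_\tau^{-1}C_s\\
&=(\wt R_t-R_t)\wt T_\tau^{-1}\wt C_s
+R_t\wt T_\tau^{-1}(T_\tau-\wt T_\tau)T_\tau^{-1}\wt C_s
+R_tT_\tau^{-1}(\wt C_s-C_s).
\end{align*}
All factors outside the parentheses are bounded uniformly in $\tau$, by Lemma
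\ref{basic}(a) and the boundedness of $k$ and $\wt k$. Hence
$\|d(\pm\tau)\|\le c\,\delta(\tau)$ with $c$ independent of $\tau$. Squaring
and integrating, we get
\[
\delta(\tau)^2\le 2c^2\int_0^\tau\delta(x)^2\,dx,\qquad 0\le\tau\le\eT.
\]
Gronwall's inequality gives $\delta=0$, and therefore $k=\wt k$. \epr

\section{Construction of the accelerant from the potential}\label{secconstr}

In this section $a_+$ and $a_-$ are continuous $r\times r$ matrix functions on
$[0,\eT]$, and $\Delta$ is the triangle $\{(\tau,t):0\le t\le\tau\le\eT\}$.

\begin{La}\label{solv}
System \eqref{eqp} has a unique continuous solution $(p_+,p_-)$ on $\Delta$.
With these $p_\pm$, each of the two equations \eqref{eqk} has a unique
continuous solution on $[0,\eT]$.
\end{La}

\bpr Write \eqref{eqp} as $p=a+Vp$ in the space of pairs of continuous matrix
functions on $\Delta$, with the maximum norm. If $M$ bounds $\|a_\pm\|$, then
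induction on $n$ gives
\[
\|(V^np)_\pm(\tau,t)\|\le\frac{(M\tau)^n}{n!}\,\|p\|_\infty .
\]
Thus $\sum_n V^n$ converges and $I-V$ is invertible. The equations \eqref{eqk}
are ordinary Volterra equations with continuous kernels, and the same estimate
applies with $M$ a bound for $\|p_\pm\|$. \epr

\noindent\textbf{Proof of Theorem \ref{general}.}
Uniqueness is Proposition \ref{uniq}. For existence, take $p_\pm$ and $k_\pm$
from Lemma \ref{solv} and put $k(\pm t)=k_\pm(t)$ for $0<t\le\eT$. Then
$k\in\clk$. For convenience, set $k=0$ outside $[-\eT,\eT]$ and write
$k_\pm(t)=k(\pm t)$ for all real $t\ne0$. We show in three parts that $k$ is
regular and satisfies \eqref{corners}.

\smallskip\noindent\textit{Part 1. The basic identity.}
For $0\le\tau\le\eT$ and real $t$ put
\begin{equation}\label{defh}
h_\pm(\tau,t)=k_\pm(t)+\int_0^\tau k_\pm(t-s)\,p_\pm(\tau,s)\,ds.
\end{equation}
The integral is continuous in $(\tau,t)$ by dominated convergence. So the
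functions $h_\pm$ are bounded and measurable, and their restrictions to
$\Delta$ are continuous. Equation \eqref{eqk} says precisely that
\begin{equation}\label{diag}
h_\pm(t,t)=a_\pm(t),\qquad 0\le t\le\eT.
\end{equation}
Since $k_\mp(-t)=k_\pm(t)$ for $t\ne0$, the substitution $s\mapsto x-s$ gives
\begin{equation}\label{flip}
h_\mp(x,x-t)=k_\pm(t-x)+\int_0^x k_\pm(t-s)\,p_\mp(x,x-s)\,ds,\qquad t\ne x.
\end{equation}
Let $f$ be an integrable vector or matrix function on $(0,\tau)$. Multiply
\eqref{flip} on the right by $f(x)$, integrate over $0<x<\tau$, and change the
order of integration. The result is
\begin{multline}\label{key}
\int_0^\tau h_\mp(x,x-t)f(x)\,dx\\
=\int_0^\tau k_\pm(t-s)\Big(f(s)+\int_s^\tau p_\mp(x,x-s)f(x)\,dx\Big)ds.
\end{multline}

\smallskip\noindent\textit{Part 2. We have $h_\pm=p_\pm$ on $\Delta$.}
Take $f=a_\pm$ in \eqref{key}. By \eqref{eqp}, the expression in large
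parentheses is then $p_\pm(\tau,s)$. So, by \eqref{defh},
\[
h_\pm(\tau,t)=k_\pm(t)+\int_0^\tau h_\mp(x,x-t)\,a_\pm(x)\,dx.
\]
Let $(\tau,t)\in\Delta$. Subtract the same equality with $\tau$ replaced by
$t$, and use \eqref{diag}:
\[
h_\pm(\tau,t)=a_\pm(t)+\int_t^\tau h_\mp(x,x-t)\,a_\pm(x)\,dx.
\]
Thus $(h_+,h_-)$ is a continuous solution of \eqref{eqp} on $\Delta$. By Lemma
\ref{solv} it equals $(p_+,p_-)$.

\smallskip\noindent\textit{Part 3. Invertibility and the corner functions.}
Fix $0<\tau\le\eT$, and define operators on $L^2_r(0,\tau)$ by
\[
(Lf)(t)=\int_0^t h_-(x,x-t)f(x)\,dx,\quad
(Uf)(t)=\int_t^\tau p_-(x,x-t)f(x)\,dx.
\]
By Part 2, $h_-(x,x-t)=p_-(x,x-t)$ for $0\le t\le x\le\tau$. Therefore
\eqref{key}, with the upper signs, reads $L+U=(I-T_\tau)(I+U)$. Equivalently,
\[
T_\tau(I+U)=I-L.
\]
Both $L$ and $U$ are Volterra operators with bounded kernels, so $I-L$ and
$I+U$ are invertible. Hence $T_\tau$ is invertible, and $k$ is regular.

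Now insert $h_\pm=p_\pm$ into \eqref{defh}, and into \eqref{flip} with
$x=\tau$. With the upper signs we obtain
\begin{align*}
p_+(\tau,t)-\int_0^\tau k(t-s)\,p_+(\tau,s)\,ds&=k(t),&&0<t\le\tau,\\
p_-(\tau,\tau-t)-\int_0^\tau k(t-s)\,p_-(\tau,\tau-s)\,ds&=k(t-\tau),
&&0\le t<\tau.
\end{align*}
These are the equations \eqref{res} that determine $\gamma_\tau(\cdot,0)$ and
$\gamma_\tau(\cdot,\tau)$. Hence $\gamma_\tau(t,0)=p_+(\tau,t)$ and
$\gamma_\tau(t,\tau)=p_-(\tau,\tau-t)$ for these $t$. Since
$p_\pm(\tau,\tau)=a_\pm(\tau)$ by \eqref{eqp}, taking $t=\tau$ in the first
formula and $t=0$ in the second gives \eqref{corners}. \epr

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $k$ be the regular function given by Theorem \ref{general} for $a_+=iv$ and
$a_-=a_+^*$. Then \eqref{pot} holds. By Lemma \ref{basic}(b), the function
$k^\sharp$ is regular and has the corner functions
$(a_-^*,a_+^*)=(a_+,a_-)$. Proposition \ref{uniq} gives $k^\sharp=k$. So $k$ is
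an accelerant that generates $v$.

Let $\wt k$ be any accelerant that generates $v$. Then
$\wt\gamma_\tau(\tau,0)=a_+(\tau)$. Since $\wt k$ is hermitian, Lemma
\ref{basic}(b) gives $\wt\gamma_\tau(0,\tau)=a_+(\tau)^*=a_-(\tau)$. Hence
$\wt k=k$ by Proposition \ref{uniq}. \epr

\section{The jump at the origin and an example}\label{secex}

Let $k$ be the accelerant that generates $v$. At $\tau=0$, equation \eqref{eqk}
gives $k(+0)=iv(0)$ and $k(-0)=-iv(0)^*$. So $k$ has no jump if and only if
$v(0)+v(0)^*=0$.

To illustrate the construction, we recover an example from \cite{AGKLS1}. Let
$r=1$, $\eT<\pi/2$ and $v(\tau)=e^{i\tau}/\cos\tau$, so that
$a_\pm(\tau)=\pm i-\tan\tau$. The functions
\[
p_\pm(\tau,t)=\pm\,\frac{i\,e^{\pm i(2t-\tau)}}{\cos\tau}
\]
solve \eqref{eqp}, because $p_\pm(t,t)=a_\pm(t)$ and
\[
\frac{\partial}{\partial\tau}\,p_\pm(\tau,t)
=\frac{e^{\pm2it}}{\cos^2\tau}=p_\mp(\tau,\tau-t)\,a_\pm(\tau).
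\]
Since $\int_0^\tau p_\pm(\tau,s)\,ds=\pm i\tan\tau$, the constants
$k_\pm=\pm i$ solve \eqref{eqk}. The accelerant is therefore
$k(t)=i\operatorname{sgn}t$.

\begin{thebibliography}{99}

\bibitem{AGKLS1}
D. Alpay, I. Gohberg, M.A. Kaashoek, L. Lerer, A. Sakhnovich,
Krein systems, \emph{Oper. Theory Adv. Appl.} \textbf{191} (2009), 19--36;
arXiv:0903.4778.

\bibitem{AGKLS2}
D. Alpay, I. Gohberg, M.A. Kaashoek, L. Lerer, A.L. Sakhnovich,
Krein systems and canonical systems on a finite interval: accelerants with a
jump discontinuity at the origin and continuous potentials,
\emph{Integral Equations Operator Theory} \textbf{68} (2010), 115--150;
arXiv:0912.4444.

\bibitem{BLK}
A.M. Bruckstein, B.C. Levy, T. Kailath,
Differential methods in inverse scattering,
\emph{SIAM J. Appl. Math.} \textbf{45} (1985), 312--335.

\bibitem{Den}
S.A. Denisov,
Continuous analogs of polynomials orthogonal on the unit circle and Krein
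systems, \emph{Int. Math. Res. Surv.} (2006), Art.\ ID 54517; arXiv:0908.4049.

\bibitem{GKo}
I. Gohberg, I. Koltracht,
Numerical solution of integral equations, fast algorithms and Krein--Sobolev
equation, \emph{Numer. Math.} \textbf{47} (1985), 237--288.

\bibitem{GK}
I. Gohberg, M.G. Krein,
\emph{Theory and Applications of Volterra Operators in Hilbert Space},
Amer. Math. Soc., Providence, RI, 1970.

\bibitem{Kr}
M.G. Krein,
Continuous analogues of propositions on polynomials orthogonal on the unit
circle (Russian), \emph{Dokl. Akad. Nauk SSSR} \textbf{105} (1955), 637--640.

\bibitem{Lev}
N. Levinson,
The Wiener RMS (root mean square) error criterion in filter design and
prediction, \emph{J. Math. and Phys.} \textbf{25} (1947), 261--278.

\bibitem{MP}
Ya.V. Mykytyuk, D.V. Puyda,
On the accelerants of non-self-adjoint Dirac operators, arXiv:1410.3210 (2014).

\bibitem{Pu}
D.V. Puyda,
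Inverse spectral problems for Dirac operators with summable matrix-valued
potentials, arXiv:1205.2250 (2012).

\end{thebibliography}

\end{document}
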